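\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cl}{\mathcal L}
\newcommand{\ce}{\mathcal E}
\newcommand{\ct}{\mathcal T}
\newcommand{\cx}{\mathcal X}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Uniqueness of normalized periodic waves]{The sharp threshold for uniqueness of normalized periodic waves of the fractional KdV and NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the periodic waves of the fractional KdV and quadratic NLS equations that minimize the energy at a fixed momentum $\la$, for dispersion of order $\al\in(\frac12,2]$ and integration constant $a\le0$. Hakkaev and Stefanov constructed these waves and proved their stability, but left open whether they are unique and depend continuously on $\la$. We show that each of these properties holds for all $\la$ if and only if $\al\ge\al_*(a)$. The threshold is explicit, and $\al_*(0)=\log_2\frac53$. Below it the wave and its speed jump, while uniqueness and analytic dependence still hold outside a finite set of values of $\la$.
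\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the fractional KdV equation
\begin{equation}\label{kdv}
u_t-\La^\al u_x+(u^2)_x=0
\end{equation}
and the fractional NLS equation
\begin{equation}\label{nls}
iu_t-\La^\al u+|u|u=0
\end{equation}
on $\mathbb T=\mathbb R/2\pi\mathbb Z$. Other periods reduce to this one by scaling. We write $\av{u}$ for the average of $u$, $u_k=\av{ue^{-ikx}}$, and $\av{u,v}=\av{uv}$ for real functions. The operator $\La^\al$ multiplies $u_k$ by $d_k=|k|^\al$, and $Q[u]=\sum_kd_k|u_k|^2$. Throughout, $\frac12<\al\le2$.

Both equations formally conserve the momentum $\av{|u|^2}$ and a Hamiltonian. The latter is $\frac12Q[u]-\frac13\av{u^3}$ for \eqref{kdv} and $\frac12Q[u]-\frac13\av{|u|^3}$ for \eqref{nls}. Equation \eqref{kdv} also conserves $\av u$. Traveling waves $\vp(x-\Om t)$ of \eqref{kdv} solve
\begin{equation}\label{prof}
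\La^\al\vp+\Om\vp-\vp^2+a=0,
\end{equation}
and positive solutions with $a=0$ give standing waves $e^{i\Om t}\vp$ of \eqref{nls}. Hakkaev and Stefanov \cite{HS} obtained such waves from the problem
\begin{equation}\label{min}
\text{minimize }\ \ce_a[u]=\tfrac12Q[u]-\tfrac13\av{|u|^3}+a\av{|u|}\ \text{ over } u\in H^{\al/2},\ \av{|u|^2}=\la .
\end{equation}
Their main theorem gives, for each $\la>0$, a stable wave whose speed is the Lagrange multiplier $\Om=(\la-a)/\av\vp$. They could not decide whether $\la$ determines the minimizer or its speed. They list the continuity and differentiability of $\la\mapsto\Om_\la$ and of $\la\mapsto\vp_\la$ as open problems. We answer these questions for all $a\le0$.

\begin{definition}
A \emph{profile} with momentum $\la$ is a positive even minimizer $\vp$ of \eqref{min} with $\vp_0\ge\vp_1\ge\vp_2\ge\dots\ge0$.
\end{definition}

By Proposition \ref{p:min} below, every minimizer has the form $e^{i\theta}\vp(\cdot-y)$ for a profile $\vp$. For $a\le0$ put
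\[
M_a=\frac{1+\sqrt{1-4a}}2,\qquad \al_*(a)=\log_2\Big(1+\frac{2M_a^2}{4M_a-1}\Big).
\]
Then $\al_*(a)\ge\al_*(0)=\log_2\frac53\approx0.737$. Our main result is the following.

\begin{theorem}\label{main}
Let $\al\in(\frac12,2]$, $a\le0$ and $s\ge0$. There is $\la_*\in(0,M_a^2]$ such that the constant $\sqrt\la$ is the only profile for $\la<\la_*$, and all profiles are non-constant for $\la>\la_*$.
\begin{enumerate}
\item If $\al\ge\al_*(a)$, then $\la_*=M_a^2$ and there is exactly one profile $\vp_\la$ for every $\la>0$. The map $\la\mapsto(\Om_\la,\vp_\la)\in\mathbb R\times H^s$ is continuous on $(0,\infty)$ and real analytic away from $\la_*$. Moreover $d\Om_\la/d\la>0$ for $\la>\la_*$.
\item If $\al<\al_*(a)$, then $\la_*<M_a^2$, and at $\la_*$ there are both a constant and a non-constant profile. For every choice of profiles, $\Om_\la$ and $\vp_\la$ are discontinuous at $\la_*$. Outside a finite set of values of $\la$, the profile is unique and $\la\mapsto(\Om_\la,\vp_\la)$ is real analytic.
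\end{enumerate}
\end{theorem}

The proof also describes the waves at a fixed frequency.

\begin{definition}
A \emph{monotone wave} of frequency $\om$ is a smooth, even, non-constant solution of $\La^\al\phi+\om\phi=\phi^2$ with $\phi_0\ge\phi_1\ge\phi_2\ge\dots\ge0$.
\end{definition}

\begin{theorem}\label{branch}
For each $\om>1$ there is exactly one monotone wave, and it depends analytically on $\om$. If $\al\ge\log_2\frac53$, then $\frac d{d\om}\av{\phi^2}>0$ for all $\om>1$. In that case every one of these waves minimizes \eqref{min} with $a=0$, and is orbitally stable for \eqref{kdv} and \eqref{nls} in the sense of Corollary \ref{stab}.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item Both alternatives occur in the integrable cases. The condition $\al\ge\al_*(a)$ reads $a\ge-\frac12(1+\sqrt2)$ for the Benjamin--Ono equation ($\al=1$), and $a\ge-\frac12(27+5\sqrt{30})$ for KdV ($\al=2$).
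\item The point $\la_*$ must be excluded from the analyticity statement in (1). For $a=0$ we have $\Om_\la=\sqrt\la$ when $\la\le1$, while \eqref{modes} gives $\la<\Om_\la(1+\Om_\la)/2$ when $\la>1$. So $\Om_\la$ has a corner at $\la_*=1$.
\item We expect that $\la_*$ is the only exceptional value in (2), but we have not proved this.
\item We do not treat $a>0$. There \eqref{min} is no longer equivalent to minimizing the conserved functional $\frac12Q[u]-\frac13\av{u^3}+a\av u$.
\end{itemize}

The closest earlier work, apart from \cite{HS}, is by Natali, Le and Pelinovsky \cite{NLP}. They introduced the zero-mean parameters $(c,b)$ that we use below. For $a=0$ they described the minimizers explicitly when $\al=1$, and studied the more complicated bifurcations for $\al<1$ by Stokes expansions and numerically. The value $\log_2\frac53$ comes from such an expansion, and we claim no novelty for that local computation. The main point of Theorem \ref{main} is that the small-amplitude condition decides the matter at all amplitudes. Periodic waves were also constructed variationally, and shown to be stable under further hypotheses, by Hur and Johnson \cite{HJ}. On the line, uniqueness of ground states is due to Frank and Lenzmann \cite{FL}, and for pure powers scaling then settles the normalized problem. Jiang, Zeng and Zhou \cite{JZZ} recently proved uniqueness of normalized solutions on the line for $1\le\al<2$ and a class of non-homogeneous nonlinearities.

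Our argument takes place on the Fourier side, where positivity methods go back to Albert \cite{A} and to Angulo and Natali \cite{AN}. Their log-concavity hypothesis is not available to us. In fact, for $\al<1$ we show that the Fourier coefficients of a monotone wave form a moment sequence, so they are log-convex. This makes the linearized operator a stochastically monotone Markov chain in the sense of Daley \cite{D}. It follows that $\partial_\om\log\phi_k$ increases with $k$. We then test the linearized equation against a function built from the conformal vector field $\sin x\,\partial_x$. The result is a differential inequality along the branch which is sharp at the bifurcation point. For $\al\ge1$ a comparison of the even and odd sectors does the same job.

Section \ref{s2} collects properties of the Fourier coefficients. Section \ref{s3} reduces \eqref{min} to monotone waves and locates the jump. In Section \ref{s4} we construct the branch, and in Section \ref{s5} we prove that the momentum increases along it. The theorems are proved in Section \ref{s6}.

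\section{Preliminaries}\label{s2}

\subsection{Standard facts}
We use the Gagliardo--Nirenberg inequality
\begin{equation}\label{gn}
\av{|u|^3}\le C\big(Q[u]+\av{|u|^2}\big)^{\frac1{2\al}}\av{|u|^2}^{\frac32-\frac1{2\al}} .
\end{equation}
Since $H^{\al/2}\subset L^4$ and $H^\al$ is an algebra, weak solutions of \eqref{prof} in $H^{\al/2}$ are smooth. Bounds on $\Om$ and on the $H^{\al/2}$ norm give bounds in every $H^s$. For $\om>0$ the operator $(\La^\al+\om)^{-1}$ has a positive kernel. Also $Q[|u|]\le Q[u]$, and if $|u|$ is continuous and positive, equality forces $u$ to have constant phase.

We need the following case of \cite[Theorems 372 and 373]{HLP}. Let $(u_k)_{k\in\mathbb Z}$ be even, non-negative and finitely supported, with largest term $u_0$. Then $\sum_{i+j+k=0}u_iu_ju_k$ does not decrease when the terms are rearranged to be even and non-increasing in $|k|$. The part of this sum that involves $u_0$ is unchanged by the rearrangement. Hence, by truncation,
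\begin{equation}\label{hlp}
\sum_{i,j\ge1}u_iu_ju_{i+j}\le\sum_{i,j\ge1}u^*_iu^*_ju^*_{i+j}
\end{equation}
for every non-negative $(u_k)_{k\ge1}$ tending to $0$, where $u^*$ is its non-increasing rearrangement.

\subsection{Monotone waves}
Let $\phi$ be a monotone wave. We fix the notation
\begin{gather*}
\tau=2^\al-1,\quad m=\phi_0,\quad \psi=\phi-m,\quad b=\av{\psi^2},\quad \mu=\av{\phi^2},\quad c=\om-2m,\quad \ve=1+c,\\
\rho_k=\frac{\phi_k}{\phi_{k-1}},\quad \nu_k=\phi_k\phi_{k+1},\quad N=\sum_{k\ge0}\nu_k,\quad h_k=\sum_{j\ge1}\phi_j\phi_{j+k},\quad \cl=\La^\al+\om-2\phi .
\end{gather*}
The equation reads $(d_k+\om)\phi_k=\sum_j\phi_j\phi_{k-j}$. Hence $\om>0$, all $\phi_k$ are positive, $\phi>0$, and $\phi_1<m$. We have
\begin{equation}\label{zm}
\La^\al\psi+c\psi=\psi^2-b,\qquad \cl\phi'=0,\qquad \cl\phi=-\phi^2 .
\end{equation}
The modes $k=0,1,2$ give
\begin{equation}\label{modes}
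\begin{gathered}
\mu=\om m,\qquad b=2h_0=m(\om-m)=m(c+m),\qquad \om^2=c^2+4b,\\
2N=(1+\om)\phi_1,\qquad 2h_1=\ve\phi_1,\qquad (\tau+\ve)\phi_2=\phi_1^2+2h_2 .
\end{gathered}
\end{equation}
In particular $m<\om$ and $\ve=1+\om-2m>0$.

Put $\Delta_k=d_{k+1}-d_k$ and
\[
\beta_k=(3k+1)d_{k+1}-(3k+2)d_k,\qquad n_k=(k+1)d_k-kd_{k+1}.
\]
For $z^\gamma=\sin x\,\phi'+\gamma\cos x\,\phi$, the last two identities in \eqref{zm} give
\[
\cl z^\gamma=[\La^\al,\sin x]\phi'+\gamma[\La^\al,\cos x]\phi-\gamma\cos x\,(\La^\al+\om)\phi .
\]
In Fourier coefficients,
\begin{equation}\label{Lz}
\begin{split}
2z^\gamma_k&=(k-1+\gamma)\phi_{k-1}-(k+1-\gamma)\phi_{k+1},\\
2(\cl z^\gamma)_k&=\big[(k-1+\gamma)\Delta_{k-1}-\gamma(d_{k-1}+\om)\big]\phi_{k-1}\\
&\qquad+\big[(k+1-\gamma)\Delta_k-\gamma(d_{k+1}+\om)\big]\phi_{k+1}.
\end{split}
\end{equation}
For $\gamma=\frac13$ this becomes $6(\cl z^{1/3})_k=(\beta_{k-1}-\om)\phi_{k-1}+(\beta_k-\om)\phi_{k+1}$. Integration by parts gives $\av{\cl z^{1/3},\phi}=-\av{z^{1/3},\phi^2}=0$. We obtain the Pohozaev identity
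\begin{equation}\label{poh}
\sum_{k\ge0}(\beta_k-\om)\nu_k=0 .
\end{equation}

\subsection{Inequalities for the symbol}
Note that $\beta_0=1$, $\beta_1=4\tau-1$, $n_0=0$ and $n_1=1-\tau$. If $\al\ge1$ and $k\ge1$, then $k\Delta_k\ge d_k$, so $\beta_k=(3k+1)\Delta_k-d_k>1$.

\begin{lemma}\label{l:sym}
Let $\al<1$.
\begin{enumerate}
\item $\beta_k\sim(3\al-1)k^\al$ and $0\le n_k\sim(1-\al)k^\al$. For $\om>1$, the set $\{k\ge0:\beta_k\le\om\}$ is an initial segment.
\item If $\tau\ge\frac23$ and $q=2\tau-1$, then for $k\ge1$
\[
\beta_k-\beta_{k-1}\ge2q^k,\qquad n_k\le\frac{1-\tau}{2q}(\beta_k-1).
\]
\item If $\tau\ge\frac23$, then $\Delta_k\ge(1-0.295/k)\Delta_{k-1}$ for $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_k=k+\frac12$, $e_k=y_k\Delta_k$ and $s_k=\frac12(d_k+d_{k+1})$. Then $\beta_k=3e_k-s_k$, $n_k=s_k-e_k$, and
\[
e_k=\sum_{j\ge0}\binom\al{2j+1}4^{-j}y_k^{\al-2j},\qquad s_k=\sum_{j\ge0}\binom\al{2j}4^{-j}y_k^{\al-2j}.
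\]
For $j\ge1$ the coefficients are positive in the first series and negative in the second. So $e_k$ and $-s_k$ are convex functions of $y_k^\al$, and the same is true of $\beta_k$ and $-n_k$. Since $\beta_0=1$ and $d_k/k$ decreases, (1) follows.

The function $\frac{1-\tau}{2q}(\beta_k-1)-n_k$ is convex in $y_k^\al$ and vanishes at $k=0,1$. Hence it is non-negative for $k\ge1$. Convexity also gives
\[
\beta_k-\beta_{k-1}\ge2q\,\frac{y_k^\al-y_{k-1}^\al}{y_1^\al-y_0^\al}\ge2q(2k-1)^{\al-1}\ge2q\,4^{(\al-1)(k-1)},
\]
where we used $y+k-1\le(2k-1)y$ for $y\ge\frac12$. As $4^{\al-1}-q=\frac14(1-\tau)(5-\tau)>0$, this proves (2).

In (3) we have $1-\al<0.27$, so $|\binom\al{2j}|\le\frac14|\binom\al2|$ for $j\ge2$. Therefore, for $k\ge2$,
\[
\Delta_{k-1}-\Delta_k=2\sum_{j\ge1}\Big|\binom\al{2j}\Big|k^{\al-2j}\le\tfrac{13}{12}\al(1-\al)k^{\al-2}\le0.295\,\al k^{\al-2}.
\]
Since $\Delta_{k-1}\ge\al k^{\al-1}$, (3) follows.
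\end{proof}

In particular, \eqref{poh} shows that
\begin{equation}\label{om1}
\text{if }\al\ge\log_2\tfrac53,\text{ then every monotone wave has }\om>1 .
\end{equation}

\subsection{Two lemmas on Hankel matrices}
Both lemmas rest on the classical splitting of the Hankel matrix of a product into Toeplitz and Hankel factors.

\begin{lemma}\label{l:cm}
Let $\al<1$ and let $\phi$ be a monotone wave. Then $\phi_k=\int_{[0,1]}r^k\,d\varpi(r)$ for $k\ge0$, where $\varpi$ is a positive measure. Consequently:
\begin{enumerate}
\item $(\phi_k)_{k\ge0}$ is convex, $\rho_k$ is non-decreasing, and $m\le1$;
\item for each $j\ge0$, the ratio $(\phi_{k-j}+\phi_{k+j})/\phi_k$ is non-increasing in $k\ge j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be either $\{0,1,2,\dots\}$ or $\{\frac12,\frac32,\dots\}$. Put $w_0=2^{-1/2}$ and $w_i=1$ for $i\ne0$. For $i,j\in I$ let $H_{ij}=w_iw_j\phi_{i+j}$ and $T_{ij}=w_iw_j\phi_{i-j}$. Define
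\begin{equation}\label{cT}
(\ct X)_{ij}=(d_{i+j}+\om)X_{ij}-(TX+XT)_{ij}.
\end{equation}
This is a self-adjoint operator on $\ell^2(I\times I)$, bounded below and with compact resolvent. Splitting $\sum_l\phi_{i-l}\phi_{l+j}$ according to the sign of $l$ shows that $\ct H=0$. The off-diagonal entries of $\ct$ are non-positive and irreducible, and $H$ has positive entries. By the Perron--Frobenius theorem, $0$ is the lowest eigenvalue of $\ct$ and is simple.

By Trotter's formula, $e^{-t\ct}$ is a strong limit of products of the maps
\[
X\mapsto e^{sT}Xe^{sT},\qquad X\mapsto\big(e^{-s(d_{i+j}+\om)}X_{ij}\big),\qquad s>0 .
\]
Both preserve positive semidefinite matrices. For the second one this follows from Schur's product theorem, because $\xi\mapsto e^{-s\xi^\al}$ is the Laplace transform of a positive measure. Take a diagonal matrix $X$ with one entry equal to $1$ and the others $0$. Then $e^{-t\ct}X$ converges to a positive multiple of $H$, so $H$ is positive semidefinite.

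Thus $(\phi_{i+j})_{i,j\ge0}$ and $(\phi_{i+j+1})_{i,j\ge0}$ are both positive semidefinite. Stieltjes' theorem gives a representing measure on $[0,\infty)$. It is carried by $[0,1]$ because $\phi_k$ is bounded.

Convexity and log-convexity are immediate. They give $h_1\ge\rho_1h_0$, which by \eqref{modes} means $1+c\ge c+m$. Statement (2) is Chebyshev's inequality, since $r^{-j}+r^j$ is non-increasing on $(0,1]$; an atom at $0$ is handled by approximation.
\end{proof}

\begin{lemma}\label{l:sub}
Let $\al\ge1$ and let $\phi$ be a monotone wave. Let $\kappa$ be the positive root of
\begin{equation}\label{kap}
\kappa^2+(c+1-\tau)\kappa=b .
\end{equation}
Then $\kappa\ge m$, and $\phi_{i+j}\le\phi_i\phi_j/\kappa$ for all $i,j\ge1$.
\end{lemma}

\begin{proof}
Since $\tau\ge1$ and $m^2+cm=b$, we have $\kappa\ge m$. Now use \eqref{cT} with indices $i,j\ge1$ and the matrices $T=(\phi_{i-j})$, $H=(\phi_{i+j})$, $\Psi=(\phi_i\phi_j)$. The equation for $\phi$ gives
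\[
\ct H=\Psi,\qquad (\ct\Psi)_{ij}=(d_{i+j}-d_i-d_j-c)\Psi_{ij}+(H\Psi+\Psi H)_{ij}.
\]
Let $B=\Psi/\kappa-H$ and $\tilde T=T-\Psi/\kappa$. Using $\Psi^2=\frac b2\Psi$ and \eqref{kap}, we find
\[
(d_{i+j}+\om)B_{ij}-(\tilde TB+B\tilde T)_{ij}=\kappa^{-1}\big(d_{i+j}-d_i-d_j-(\tau-1)\big)\Psi_{ij}\ge0,
\]
by the convexity of $k\mapsto k^\al$. Moreover $0\le\tilde T_{ij}\le T_{ij}$, because $\phi_{i-j}\ge\phi_{\max(i,j)}$ and $\phi_1<\kappa$. Hence the entrywise negative part $B^-=\max(-B,0)$ satisfies $\ct B^-\le0$ entrywise. Pairing with $H$ gives $\sum B^-_{ij}\Psi_{ij}\le0$, so $B^-=0$.
\end{proof}

\section{The variational construction}\label{s3}

From now on $a\le0$. For real $v$ let $\tilde\ce[v]=\frac12Q[v]-\frac13\av{v^3}+a\av v$. Then $\tilde\ce[v]\ge\ce_a[v]$, with equality exactly when $v\ge0$.

By \eqref{gn} and the compact embedding $H^{\al/2}\subset L^3$, the infimum in \eqref{min} is finite, attained and continuous in $\la$. Moreover, if $\av{|u^{(n)}|^2}\to\la$ and $\ce_a[u^{(n)}]$ tends to the infimum, then a subsequence converges in $H^{\al/2}$ to a minimizer; see also \cite[Section 3.1]{HS}. We refer to this as \emph{compactness}.

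Suppose $v=\psi+M$ with $\av\psi=0$ and $M\ge0$. Write $b=\av{\psi^2}$ and $\la=b+M^2$. Then
\begin{equation}\label{diff}
\tilde\ce[v]-\tilde\ce[\sqrt\la]=\tfrac12Q[\psi]-\tfrac13\av{\psi^3}-Mb+\tfrac13(\la^{3/2}-M^3)-a(\sqrt\la-M).
\end{equation}

\subsection{Reduction to monotone waves}

\begin{proposition}\label{p:min}
Every minimizer of \eqref{min} equals $e^{i\theta}\vp(\cdot-y)$ for a profile $\vp$, and $\vp$ solves \eqref{prof}. If $\vp$ is not constant, there is a monotone wave $\phi$ of frequency $\om>1$ such that
\begin{equation}\label{gal}
\Om=\sqrt{\om^2-4a},\qquad \vp=\phi+\tfrac12(\Om-\om).
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be a minimizer. Then so is $v=|u|$. Let $\vp$ be the even function with $\vp_0=v_0$ for which $(\vp_k)_{k\ge1}$ is the non-increasing rearrangement of $(|v_k|)_{k\ge1}$. We have $Q[\vp]\le Q[v]$, with equality only if $\vp_k=|v_k|$ for all $k$. Also
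\[
\av{v^3}=v_0^3+3v_0\av{(v-v_0)^2}+6\operatorname{Re}\sum_{i,j\ge1}v_iv_j\overline{v_{i+j}}\le\av{\vp^3}
\]
by \eqref{hlp}. So $\ce_a[\vp]\le\tilde\ce[\vp]\le\tilde\ce[v]=\ce_a[v]$, and equality holds throughout. In particular $\vp_k=|v_k|$, and $\vp$ minimizes $\tilde\ce$ at momentum $\la$. Hence $\vp$ solves \eqref{prof}.

Suppose $\vp$ is not constant. Put $M=\av\vp>0$, $\psi=\vp-M$, $b=\av{\psi^2}$ and $c=\Om-2M$. Then $\psi$ solves the first equation in \eqref{zm}, and
\begin{equation}\label{M}
\Om M=\la-a,\qquad M^2+cM=b-a .
\end{equation}
Let $m$ be the positive root of $m^2+cm=b$. The first mode of \eqref{zm} gives $(1+c)\psi_1=2\sum_{k\ge1}\psi_k\psi_{k+1}\le b-\psi_1^2$, so $\psi_1<m$. Thus $\phi=\psi+m$ is a monotone wave with $\om=c+2m$. Now \eqref{gal} follows from \eqref{M}, and $\vp\ge\phi>0$.

All $\vp_k$ are positive, so $\av{v^3}=\av{\vp^3}$ forces $\arg v_k=k\arg v_1$. Hence $v$ is a translate of $\vp$. Whether or not $\vp$ is constant, $Q[u]=Q[|u|]$ then shows that $u$ has constant phase.

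It remains to show $\om>1$. By \eqref{om1} we may assume $\al<1$. Let $Y=\sqrt\la+M$, so that $\sqrt\la-M=b/Y$. Insert $Q[\psi]+cb=\av{\psi^3}$ and $-a=2M^2+cM-\la$ into \eqref{diff}. This gives
\[
0\ge\tilde\ce[\vp]-\tilde\ce[\sqrt\la]=\tfrac16\av{\psi^3}-\frac{b^2(3c+4\sqrt\la+8M)}{6Y^2}>\tfrac16\av{\psi^3}-\frac{b^2(c+2Y)}{2Y^2}.
\]
Since $M\ge m$, we have $(Y-m)^2\ge\la\ge m^2+cm$, that is, $c+2Y\le Y^2/m$. By log-convexity $h_k/\phi_k$ is non-decreasing, so $\frac16\av{\psi^3}=\sum_{k\ge1}\phi_kh_k\ge\frac14\ve b$. The right-hand side above is therefore at least $\frac14\ve b-\frac{b^2}{2m}=\frac b4(1-\om)$. Hence $\om>1$.
\end{proof}

\subsection{The transition from constant waves}
Let $\la_*$ be the supremum of those $\la$ for which $\sqrt\la$ is a minimizer.

\begin{proposition}\label{p:jump}
We have $0<\la_*\le M_a^2$. The constant is the only profile for $\la<\la_*$, it is a profile for $\la=\la_*$, and it is not a profile for $\la>\la_*$. If $\al<\al_*(a)$, then $\la_*<M_a^2$, and there is $b_0>0$ such that every non-constant profile with momentum near $\la_*$ has $b\ge b_0$.
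\end{proposition}

\begin{proof}
For $\av\psi=0$ we have $b\le Q[\psi]$, so \eqref{gn} gives $|\av{\psi^3}|\le C\sqrt b\,Q[\psi]$. Hence \eqref{diff} is positive if $\psi\ne0$ and $\la$ is small, and $\la_*>0$. If $v\ge0$ is non-constant and $\av{v^2}=1$, then
\[
\frac{\ce_a[\sqrt\la\,v]-\ce_a[\sqrt\la]}\la=\tfrac12Q[v]-\frac{\sqrt\la}3\big(\av{v^3}-1\big)-\frac a{\sqrt\la}\big(1-\av v\big)
\]
is continuous and strictly decreasing in $\la$. This proves the second sentence of the proposition.

As $b\to0$, locally uniformly in $\la$, the expression \eqref{diff} equals
\begin{equation}\label{exp}
\tfrac12\big(Q[\psi]+c_\la b\big)-\tfrac13\av{\psi^3}+\frac{3\la-a}{8\la^{3/2}}\,b^2+O(b^3),\qquad c_\la=-\frac{\la+a}{\sqrt\la}.
\end{equation}
The number $1+c_\la$ has the sign of $M_a^2-\la$. Taking $\psi=t\cos x$ with $t$ small shows $\la_*\le M_a^2$. For $\la=M_a^2$ and $\psi=2t\cos x+2\tau^{-1}t^2\cos2x$, \eqref{exp} equals
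\[
\Big(\frac{4M_a-1}{2M_a^2}-\frac1\tau\Big)t^4+O(t^6).
\]
This is negative for small $t$ if $\al<\al_*(a)$, and then $\la_*<M_a^2$. In that case $1+c_\la$ is bounded below by a positive constant near $\la_*$. So \eqref{exp} is positive for $0<b<b_0$, with $b_0$ independent of $\la$ near $\la_*$.
\end{proof}

\section{Non-degeneracy and the branch of waves}\label{s4}

Fix $\om>1$ and put $G=(\La^\al+\om)^{-1}$. Let $\cx$ be the space of real even functions in $H^{\al/2}$, with inner product $\av{(\La^\al+\om)u,v}$ and norm $\|\cdot\|$. For a monotone wave $\phi$, the operator $Pv=G(\phi v)$ is compact, self-adjoint and non-negative on $\cx$. It satisfies
\[
P\phi=\phi,\qquad \cl=(\La^\al+\om)(I-2P).
\]
Let $\ell$ be the norm of $P$ on the orthogonal complement of $\phi$ in $\cx$.

\subsection{The spectral gap}

\begin{lemma}\label{l:dia}
Let $\al\ge1$, and let $v\in\cx$ have mean zero. Then
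\[
\av{\cl v,v}+\frac2\kappa\av{\psi,v}^2\ge0 .
\]
The inequality is strict if $\av{\psi,v}=0$ and $v\ne0$.
\end{lemma}

\begin{proof}
For sequences indexed by $k\ge1$, let
\[
L^\pm[v]=\sum_k(d_k+\om)v_k^2-2\sum_{k,j}(\phi_{k-j}\pm\phi_{k+j})v_kv_j .
\]
Then $\av{\cl v,v}=2L^+[v]$. The matrix of $L^-$ has non-positive off-diagonal entries. It annihilates the positive sequence $k\phi_k$, because $\cl\phi'=0$. Hence $L^-\ge0$. Finally,
\begin{multline*}
L^+[v]+\frac4\kappa\Big(\sum_k\phi_kv_k\Big)^2-L^-\big[(|v_k|)\big]\\
=4\sum_{v_kv_j>0}\Big(\frac{\phi_k\phi_j}\kappa-\phi_{k+j}\Big)|v_kv_j|+4\sum_{v_kv_j<0}\Big(\phi_{k-j}-\frac{\phi_k\phi_j}\kappa\Big)|v_kv_j| .
\end{multline*}
The first sum is non-negative by Lemma \ref{l:sub}. The terms of the second are strictly positive, since $\phi_1<\kappa$. The second sum is non-empty if $\av{\psi,v}=0$ and $v\ne0$.
\end{proof}

\begin{lemma}\label{l:mon}
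Let $\al<1$. Then $P$ preserves the closed cone $\mathcal C$ of all $v\in\cx$ for which $f_k=v_k/\phi_k$ is non-decreasing in $k\ge0$.
\end{lemma}

\begin{proof}
Since $P\phi=\phi$, it is enough to consider $f_j=\mathbf 1_{|j|>n}$ with $n\ge0$. Then
\[
\frac{(Pv)_k}{\phi_k}=1-\frac1{d_k+\om}\sum_{|j|\le n}\phi_j\frac{\phi_{k-j}}{\phi_k}=\frac1{(\phi^2)_k}\sum_{j>n}\phi_j(\phi_{j-k}+\phi_{j+k}).
\]
For $k\ge n$ the first expression is non-decreasing in $k$, by Lemma \ref{l:cm}(2). For $0\le k\le n$ the second is non-decreasing. Indeed, $(\phi_k)$ is convex, and $(\phi^2)_k$ is non-increasing, being a convolution of two even non-increasing sequences.
\end{proof}

\begin{proposition}\label{p:gap}
Every monotone wave with $\om>1$ has $\ell<\frac12$. In particular, $\cl$ is invertible on even functions.
\end{proposition}

\begin{proof}
Let $\al\ge1$. An even function that is $L^2$-orthogonal to $\phi$ has the form $w=v-\av{\psi,v}/m$ with $\av v=0$. Then
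\[
\av{\cl w,w}=\av{\cl v,v}+\frac{\om+2m}{m^2}\av{\psi,v}^2 .
\]
Since $(\om+2m)/m^2>2/\kappa$, Lemma \ref{l:dia} shows that this is positive for $w\ne0$. So $\cl$ cannot be non-positive on a two-dimensional subspace of $\cx$, and $\ell<\frac12$.

Let $\al<1$; we may assume $\ell>0$. The cone $\mathcal C$ contains $\pm\phi$ and spans a dense subspace of $\cx$. So some element of $\mathcal C$ orthogonal to $\phi$ has a non-zero component $v$ in the eigenspace of $\ell$. Applying $\ell^{-n}P^n$ and letting $n\to\infty$ shows that $v\in\mathcal C$. The sequence $f_k=v_k/\phi_k$ is not constant. With $z=z^{1/3}$ we have
\begin{equation}\label{gap}
\av{\cl z,v}=(1-2\ell)\av{(\La^\al+\om)z,v}.
\end{equation}
Both $y=\cl z$ and $y=(\La^\al+\om)z$ satisfy $\av{y,\phi}=0$. Summation by parts therefore gives
\[
\av{y,v}=2\sum_{n\ge0}(f_{n+1}-f_n)\sum_{k>n}y_k\phi_k .
\]
Put $A_n=\sum_{k\ge n}(\beta_k-\om)\nu_k$. By \eqref{poh} and Lemma \ref{l:sym}(1), $A_0=0$ and $A_n>0$ for $n\ge1$. By \eqref{Lz},
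\[
6\sum_{k>n}(\cl z)_k\phi_k=A_n+A_{n+1},\qquad 6\sum_{k>n}(d_k+\om)z_k\phi_k=(3n+1)(d_{n+1}+\om)\nu_n+A_{n+1}.
\]
Thus both pairings in \eqref{gap} are positive, and $\ell<\frac12$.
\end{proof}

\subsection{Uniqueness at fixed frequency}
We use a normalized form of Petviashvili's iteration, whose local convergence near periodic waves was analyzed in \cite{LP}. A dot denotes $d/d\om$.

\begin{proposition}\label{p:br}
For each $\om>1$ there is exactly one monotone wave $\phi$. It is analytic in $\om$ with values in $H^s$, and $\mu\to\infty$ as $\om\to\infty$. If $\al\ge\log_2\frac53$, then $\phi\to1$ in $H^s$ as $\om\to1$. If $\al<1$, then $f_k=\dot\phi_k/\phi_k$ is strictly increasing in $k\ge0$.
\end{proposition}

\begin{proof}
Let $\mathcal K$ consist of the $u\in\cx$ with $\|u\|=1$, $u\ge0$, $u_0\ge u_1\ge\dots\ge0$ and $u_1>0$. This set is non-empty and connected. Its closure contains only one more point, a constant. The smooth map $\mathcal N(u)=Gu^2/\|Gu^2\|$ sends $\mathcal K$ to itself, and its fixed points in $\mathcal K$ are the normalized monotone waves. At such a point its derivative along the unit sphere is $2P$. So every fixed point in $\mathcal K$ is attracting, by Proposition \ref{p:gap}.

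For $u\in\mathcal K$ and $v=\mathcal N(u)$, the convexity of $t^3$ on $[0,\infty)$ gives
\[
\av{v^3}-\av{u^3}\ge3\av{u^2,v-u}=\tfrac32\|Gu^2\|\,\|v-u\|^2,\qquad \|Gu^2\|\ge\av{u^3}.
\]
Hence each orbit is bounded in $H^\al$, and its limit points in $\cx$ are fixed points. An orbit cannot converge to the constant. Indeed,
\[
\frac{v_1}{v_0}\ge\frac{2\om}{1+\om}\,\frac{u_0^2}{\av{u^2}}\,\frac{u_1}{u_0},
\]
and the factor in front of $u_1/u_0$ would tend to $2\om/(1+\om)>1$. So every orbit has a limit point in $\mathcal K$, and converges to it. The basins of attraction form a partition of $\mathcal K$ into relatively open sets. Therefore there is exactly one fixed point.

From $Q[\phi]+\om\mu=\av{\phi^3}$ and \eqref{gn} we get
\[
\big(\om+Q[\phi]/\mu\big)^{2-1/\al}\le C\mu\le C\om^2 .
\]
So $\mu\to\infty$ as $\om\to\infty$. For bounded $\om$ the waves are bounded in every $H^s$ and stay away from $0$. Any limit point as $\om\to\om_0\ge1$ is thus a monotone wave or the constant $\om_0$. The constant is excluded when $\om_0>1$, because $2m<1+\om$. Hence $\phi$ is continuous in $\om$. It is analytic by Proposition \ref{p:gap} and the implicit function theorem. The limit at $\om=1$ follows from \eqref{om1}.

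Finally, $(I-2P)\dot\phi=-G\phi$. Let $y$ be the component of $-G\phi$ orthogonal to $\phi$ in $\cx$. Then $y_k/\phi_k=\text{const}-(d_k+\om)^{-1}$ is strictly increasing. Up to a multiple of $\phi$, we have $\dot\phi=\sum_{n\ge0}(2P)^ny$. Lemma \ref{l:mon} gives the last claim.
\end{proof}

\section{Monotonicity of the momentum}\label{s5}

Along the branch define $\Om$ and $\vp$ by \eqref{gal}, and put $M=\av\vp$ and $\la(\om)=\av{\vp^2}=b+M^2$. Then \eqref{prof} and \eqref{M} hold, and $\Om=c+2M$. Also $0\le M-m\le|a|/\om$. Since $\om m=\mu\to\infty$, it follows that $M/m\to1$ and $\la\to\infty$ as $\om\to\infty$. Differentiating \eqref{zm} and \eqref{M} gives
\begin{equation}\label{dot}
\cl\dot\psi=-\dot c\,\psi-\dot b,\qquad \Om\dot\la=(c+4M)\dot b-2M^2\dot c .
\end{equation}
Note that $\dot\psi\ne0$. Otherwise $\dot b=\dot c=0$, which contradicts $\om^2=c^2+4b$.

\begin{proposition}\label{p:vk}
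We have $\dot\la>0$ for all sufficiently large $\om$. If $\al\ge\al_*(a)$, then $\dot\la>0$ for all $\om>1$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{The case $\al\ge1$}
Lemma \ref{l:dia} with $v=\dot\psi$ gives $\dot b^2/\kappa\ge\dot c\,\dot b$, with strict inequality if $\dot b=0$. So $\dot b$ never vanishes. Since $b\to0$ as $\om\to1$, we conclude that $\dot b>0$ and $\dot c\le\dot b/\kappa$. Differentiating \eqref{kap} gives $(\kappa+b/\kappa)\dot\kappa=\dot b-\kappa\dot c\ge0$. As $\kappa\to\tau$ when $\om\to1$, we get $\kappa\ge\tau$. By \eqref{dot} it suffices to show that
\[
\Upsilon=c+4M-2M^2/\kappa>0 .
\]
Since $\kappa\ge m$, we have $\Upsilon\ge\Om-2M(M-m)/m$. This is positive for large $\om$.

Now let $\al\ge\al_*(a)$. If $M\le\kappa$, then $\Upsilon\ge\Om>0$. Otherwise put $\xi=M-\kappa>0$ and $\xi_0=M_a-\tau$. By \eqref{kap} and \eqref{M},
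\[
\xi(\xi+c+2\kappa)=-a-(\tau-1)\kappa\le-a-(\tau-1)\tau=\xi_0(\xi_0+2\tau-1).
\]
Since $c+2\kappa>2\tau-1$ and $\xi_0+2\tau-1>0$, this forces $\xi<\xi_0$. Therefore
\[
\Upsilon=c+2\kappa-\frac{2\xi^2}\kappa>2\tau-1-\frac{2\xi_0^2}\tau=4M_a-1-\frac{2M_a^2}\tau\ge0 .
\]

\subsection{A test function for $\al<1$}
In the rest of the section $\al<1$. Put
\[
\sigma_k^-=(2k-1)d_k-2kd_{k-1},\qquad \sigma_k^+=2kd_{k+1}-(2k+1)d_k,\qquad \bar n=\frac1N\sum_{k\ge0}n_k\nu_k .
\]
Then $\sigma_1^-=1$, $\sigma_{k+1}^-+\sigma_k^+=\beta_k-n_k$, and $\sigma_k^--\sigma_k^+=2k(\Delta_{k-1}-\Delta_k)>0$. Given $\eta\ge0$, define
\[
\tilde\om=\om+\eta,\qquad \zeta=m+\frac\eta2,\qquad K=\frac{\phi_1}b\big(\ve\tilde\om+(1+\om)\bar n\big)>0,
\]
and, for $k\ge1$,
\begin{equation}\label{R}
R_k=(\sigma_k^--\tilde\om)\phi_{k-1}+K\phi_k+(\sigma_k^+-\tilde\om)\phi_{k+1}+\tfrac12\eta(1+\om)\mathbf 1_{k=1}.
\end{equation}

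\begin{lemma}\label{l:test}
Suppose that $R_k>0$ implies $R_{k+1}>0$, for every $k\ge1$. Then $\dot b\ne0$ and
\[
\dot c\le\Theta_0\,\dot b,\qquad\text{where}\quad \Theta_0=\frac1\zeta+\frac K{4\zeta\phi_1}.
\]
\end{lemma}

\begin{proof}
Let $z=z^{1/2}+\frac\eta4\cos x=\sin x\,\psi'+\frac12\cos x\,(\psi+\zeta)$. By \eqref{Lz}, the $R_k$ are the Fourier coefficients of $R=4\cl z+K\phi$. Using \eqref{poh} and $\frac12(1+\om)\phi_1=N=\nu_0+h_1$, we find
\begin{align*}
\sum_{k\ge1}R_k\phi_k&=(1-\tilde\om)\nu_0+\eta N+\sum_{k\ge1}(\beta_k-n_k-2\tilde\om)\nu_k+\tfrac12Kb\\
&=-\tilde\om h_1-N\bar n+\tfrac12Kb=0 .
\end{align*}
The sequence $R_k$ is first non-positive and then positive, and $f_k$ is increasing. Hence $\av{R,\dot\psi}=2\sum_{k\ge1}R_k\phi_kf_k\ge0$. On the other hand, $\av{z,\psi}=\frac12\zeta\phi_1$ and $\av z=-\frac12\phi_1$. So \eqref{dot} gives
\[
\av{R,\dot\psi}=-2\zeta\phi_1\dot c+\big(2\phi_1+\tfrac12K\big)\dot b .
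\]
This proves the inequality.

Suppose $\dot b=0$. Then $\dot c\le0$ and $\sum_{k\ge1}\phi_k^2f_k=0$. Pair \eqref{dot} with $\psi$ and use $\cl\psi=-\psi^2-b$. This gives $\dot c\,b=2\sum_{k\ge1}(d_k+c)\phi_k^2f_k$. The last sum is positive, since $d_k$ and $f_k$ are strictly increasing. This is a contradiction.
\end{proof}

To check the hypothesis of the lemma, put
\[
\chi_k=\frac{\phi_{k-1}+\phi_{k+1}}{\phi_k},\qquad \theta_k=\frac{\rho_k\rho_{k+1}}{1+\rho_k\rho_{k+1}},\qquad \bar\sigma_k=\frac{\sigma_k^-+\sigma_k^+}2=k(d_{k+1}-d_{k-1})-d_k .
\]
By Lemma \ref{l:cm}, $\chi_k\ge2$ is non-increasing and $\theta_k\in(0,\frac12]$ is non-decreasing. For $k\ge2$, and also for $k=1$ when $\eta=0$,
\begin{equation}\label{S}
S_k:=\frac{R_k}{\phi_{k-1}+\phi_{k+1}}=\bar\sigma_k+\big(\tfrac12-\theta_k\big)(\sigma_k^--\sigma_k^+)-\tilde\om+\frac K{\chi_k}.
\end{equation}

\subsection{Large frequencies}
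Take $\eta=0$ and let $\om\to\infty$. Recall that $m\le1$. From $\mu-2N=\sum_{k\ge0}(\phi_k-\phi_{k+1})^2\le m^2$ and \eqref{modes} we get $\rho_1\ge(\om-m)/(\om+1)$. Hence $\theta_1\to\frac12$. By Lemma \ref{l:sym}(1) and \eqref{poh}, $\bar n\le(\frac{1-\al}{3\al-1}+o(1))\om$. Therefore
\[
K\le\frac K{\rho_1}=\frac{\ve\om+(1+\om)\bar n}{\om-m}\le\Big(\frac{2\al}{3\al-1}+o(1)\Big)\om,\qquad\text{where }\ \frac{2\al}{3\al-1}<2 .
\]
As $k\to\infty$ we have $\bar\sigma_{k+1}-\bar\sigma_k\sim\al(2\al-1)k^{\al-1}$ and $\sigma_k^--\sigma_k^+=O(k^{\al-1})$. So there is $k_0=k_0(\al)$ such that, for large $\om$, $S_k$ is increasing for $k\ge k_0$. For $k\le k_0$ and large $\om$ we have $S_k\le\sigma_k^--\om+K/2<0$.

Thus Lemma \ref{l:test} applies for large $\om$. Since $b=\mu-m^2\to\infty$, it gives $\dot b>0$. Moreover
\[
2M^2\Theta_0=\frac{M^2}{m^2}\Big(2m+\frac K{2\rho_1}\Big)\le\Big(\frac\al{3\al-1}+o(1)\Big)\om<\om\le c+4M .
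\]
By \eqref{dot}, $\dot\la>0$ for large $\om$.

\subsection{All frequencies}
Now assume $\al_*(a)\le\al<1$, so that $\tau\ge\frac23$. Put
\[
\delta=1-\tau,\qquad q=2\tau-1,\qquad p=3\tau-2\in[0,q),\qquad \eta=\frac{2pm}{1+\om}.
\]

\smallskip\noindent\emph{Step 1: a priori bounds.} We claim that
\begin{equation}\label{apr}
\om-1\ge q\ve,\qquad 1-m\le\delta\ve,\qquad \rho_3\le\tfrac54\rho_2 .
\end{equation}
Let $u=h_1/N=\ve/(1+\om)$. Since $(\nu_k)$ is log-convex, $\sum_{k\ge j}\nu_k\ge u^jN$. By \eqref{poh} and Lemma \ref{l:sym}(2),
\[
\om-1=\sum_{j\ge1}(\beta_j-\beta_{j-1})\frac1N\sum_{k\ge j}\nu_k\ge\frac{2qu}{1-qu}.
\]
This is the first bound. The second is equivalent to it, because $2(1-m)=\ve-(\om-1)$.

It follows that $b=m(\ve-1+m)\ge m\tau\ve\ge\tau\ve(1-\delta\ve)$. Log-convexity gives $h_1\ge\rho_2h_0$ and $h_2\ge\rho_3h_1$. So \eqref{modes} yields $\phi_1/\rho_2\ge b/\ve$ and
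\[
\tau+\ve\ge\frac{\phi_1}{\rho_2}+\ve\frac{\rho_3}{\rho_2}\ge\tau-\tau\delta\ve+\ve\frac{\rho_3}{\rho_2}.
\]
Hence $\rho_3/\rho_2\le1+\tau\delta\le\frac54$.

\smallskip\noindent\emph{Step 2: the sign of $R_k$.} Let $k\ge2$ and $\vartheta=0.295$. By \eqref{S} and Lemma \ref{l:sym}(3),
\begin{align*}
S_{k+1}-S_k\ge\bar\sigma_{k+1}-\sigma_k^-&=(k+1)\Delta_{k+1}+k\Delta_k-2k\Delta_{k-1}\\
&\ge\Big(1-3\vartheta-\frac{\vartheta(1-\vartheta)}k\Big)\Delta_{k-1}>0 .
\end{align*}
It remains to compare $R_1$ and $R_2$. We have $\sigma_2^-=1+p$. Our choice of $\eta$ makes the last term in \eqref{R} equal to $p\phi_0$, so it replaces $\sigma_1^-$ by $\sigma_2^-$. Also
\[
\sigma_2^--\sigma_1^+=\tau,\qquad \sigma_2^--\sigma_2^+=4(\Delta_1-\Delta_2)\le0.59\,\tau .
\]
Furthermore $\eta=p(1-u)\ge p-q\ve$, so $\tilde\om\ge\sigma_2^-$ by \eqref{apr}. Thus
\[
\frac{R_2}{\phi_2}-\frac{R_1}{\phi_1}=(\tilde\om-\sigma_2^-)(\chi_1-\chi_2)+\tau\rho_2-(\sigma_2^--\sigma_2^+)\rho_3\ge\tau(\rho_2-0.59\rho_3)>0 .
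\]
So Lemma \ref{l:test} applies at every $\om>1$. Since $b\to0$ as $\om\to1$, we obtain $\dot b>0$.

\smallskip\noindent\emph{Step 3: the differential inequality.} We show that
\begin{equation}\label{key}
\dot c<\Theta\,\dot b,\qquad\text{where}\quad \Theta=\frac1{\tau m}+\frac{\tau(\om-m)}{4qm^2}.
\end{equation}
By Lemma \ref{l:sym}(2) and \eqref{poh}, $\bar n\le\frac\delta{2q}(\om-1)$. Hence
\[
\Theta_0\le\Theta_1:=\frac1\zeta+\frac{\ve\tilde\om+\frac\delta{2q}(\om^2-1)}{4\zeta b}.
\]
Substitute $b=m(\om-m)$, $\ve=\om+1-2m$ and $\zeta=m(\om+1+p)/(\om+1)$. This gives
\begin{multline*}
4q(\om+1)\zeta b\,(\Theta-\Theta_1)=\frac\delta2(\om-1)^2(\om+1)\\
+p\Big[\frac m\tau(2\delta\om+pm)(\om+1+p)-\delta\om^2-\om-2qm\Big].
\end{multline*}
Write $\om=1+w$ and $m=1-\delta y$. The right-hand side equals $\delta J$, where
\[
J=\tfrac12w^2(w+2)+p\Big[m-\om^2-y\om+m(2w-py)\Big(3+\frac w\tau\Big)\Big].
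\]
By \eqref{apr}, $y\le y_0:=w/q$. Hence $m\ge1-\delta y_0$ and $2w-py\ge2w-py_0=\tau y_0>0$. Since $m>0$, the bracket does not increase if we replace $(y,m)$ by $(y_0,1-\delta y_0)$. After this replacement it equals $-(q^2+3\tau\delta)y_0^2-\delta qy_0^3$. Using $q=1-2\delta$ and $p=1-3\delta$, we obtain
\[
J\ge3\delta^3y_0^2+q\big(\tfrac12-3\delta+5\delta^2\big)y_0^3>0,
\]
because the quadratic in $\delta$ has no real root. This proves \eqref{key}.

\smallskip\noindent\emph{Step 4: conclusion.} Let $\Gamma=\sqrt{4-2/\tau}\in[1,\sqrt2)$. We first show that $\dot\la>0$ at every point of the branch where
\begin{equation}\label{hyp}
1-a/\la\le\Gamma .
\end{equation}
By \eqref{dot} and \eqref{key}, it suffices to prove $c+4M\ge2M^2\Theta$. Put $t=m/M\in(0,1]$ and $\hat b=b/m^2$. Then $c=m(\hat b-1)$ and $2m\Theta=4-\Gamma^2+\hat b/\Gamma^2$. By \eqref{M}, condition \eqref{hyp} becomes
\[
\hat b\,t(1-\Gamma t)\le t-2+\Gamma,
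\]
and the desired inequality becomes
\begin{equation}\label{want}
(t-2+\Gamma)(2+\Gamma-t)\ge\Gamma^{-2}\,\hat b\,(1-\Gamma t)(1+\Gamma t).
\end{equation}
If $\Gamma t\ge1$, then $t\ge1/\Gamma\ge2-\Gamma$. The left side of \eqref{want} is then non-negative and the right side is non-positive. If $\Gamma t<1$, then \eqref{hyp} gives $t>2-\Gamma$, and it bounds the right side of \eqref{want} by $2(t-2+\Gamma)/(t\Gamma^2)$. So \eqref{want} follows from
\[
\Gamma^2t(2+\Gamma-t)\ge2\Gamma^3(2-\Gamma)\ge2 .
\]

It remains to verify \eqref{hyp} on the whole branch. For $a=0$ it is trivial, so let $a<0$. As $\om\to1$ we have $\la\to M_a^2$ and $1-a/\la\to2-1/M_a$. The assumption $\al\ge\al_*(a)$ says exactly that $2-1/M_a\le\Gamma$.

If this inequality is strict, then \eqref{hyp} holds for $\om$ near $1$. It persists, because $\la$ increases as long as \eqref{hyp} holds. If there is equality, the strict case applies to every $a'\in(a,0)$. Letting $a'\to a$ at fixed $\om$ gives \eqref{hyp} again. This completes the proof of Proposition \ref{p:vk}. \qed

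\section{Uniqueness and orbital stability of the waves}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is contained in Proposition \ref{p:jump}. By Propositions \ref{p:min} and \ref{p:br}, every non-constant profile is one of the functions $\vp$ of Section \ref{s5}, for some $\om>1$.

Let $\al\ge\al_*(a)$. By Propositions \ref{p:br} and \ref{p:vk}, $\om\mapsto\la(\om)$ is an analytic diffeomorphism of $(1,\infty)$ onto $(M_a^2,\infty)$. So there is no non-constant profile for $\la\le M_a^2$, and there is at most one for $\la>M_a^2$. Since minimizers exist and $\la_*\le M_a^2$, we get $\la_*=M_a^2$ and uniqueness for every $\la$. Analyticity and $d\Om_\la/d\la>0$ follow from \eqref{gal}. Continuity at $\la_*$ holds because $\vp\to M_a$ as $\om\to1$. This proves (1).

Let $\al<\al_*(a)$. By Proposition \ref{p:jump} and compactness, profiles with $\la\downarrow\la_*$ accumulate at a profile with $b\ge b_0$. Their speeds satisfy $\Om=(\la-a)/\sqrt{\la-b}$ with $b\ge b_0$, whereas $b=0$ for $\la<\la_*$. This gives the non-uniqueness and the discontinuity at $\la_*$.

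It also shows that the non-constant profiles with $\la$ in a bounded set form a relatively compact family with only non-constant limit points. Since moreover $\Om\ge\sqrt\la$, there is $\om_0>1$ that is smaller than the frequency $\om$ of every non-constant profile.

The analytic function $\dot\la$ is positive for large $\om$, so it has finitely many zeros in $[\om_0,\infty)$. They divide this half-line into finitely many intervals. On the interior of the $i$-th interval we can use $\la$ as an analytic parameter. Let $\Om_i(\la)$ and $E_i(\la)$ be the corresponding speed and energy. Equation \eqref{prof} gives $E_i'=-\Om_i/2$. For $i\ne j$ we have $\Om_i\ne\Om_j$ on the common domain, which is an interval. Hence $E_i=E_j$ at no more than one point.

Remove these points, the point $\la_*$, and the values of $\la$ at the endpoints of the intervals. At every remaining $\la>\la_*$ the least of the numbers $E_i(\la)$ is attained by exactly one index, and this index is locally constant. This proves (2).
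\end{proof}

Stability now follows from the argument of Cazenave and Lions \cite{CL}. As in \cite{HS}, we do not address the existence of global solutions. Call a solution $u(t)\in H^{\al/2}$ \emph{admissible} if it conserves the momentum and its Hamiltonian never exceeds the initial value. In the case of \eqref{kdv} we also require it to be real and to conserve $\av u$.

\begin{corollary}\label{stab}
Let $\vp$ be the only profile with momentum $\la$. For every $\epsilon>0$ there is $\epsilon'>0$ such that each admissible solution of \eqref{kdv} with $\|u(0)-\vp\|_{H^{\al/2}}<\epsilon'$ satisfies
\[
\sup_t\inf_y\|u(t)-\vp(\cdot-y)\|_{H^{\al/2}}<\epsilon .
\]
If $a=0$, the same holds for \eqref{nls}, with $e^{i\theta}\vp(\cdot-y)$ and the infimum taken over $y$ and $\theta$.
\end{corollary}

\begin{proof}
Otherwise there are solutions $u^{(n)}$ with $u^{(n)}(0)\to\vp$, and times $t_n$ at which $u^{(n)}(t_n)$ is at distance at least $\epsilon/2$ from the orbit of $\vp$. Admissibility makes $u^{(n)}(t_n)$ a minimizing sequence for \eqref{min}. For \eqref{kdv} it is also minimizing for $\tilde\ce$, so its limit points are non-negative. By compactness and Proposition \ref{p:min}, a subsequence converges to a point of the orbit. This is a contradiction.
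\end{proof}

\begin{proof}[Proof of Theorem \ref{branch}]
The first statement is Proposition \ref{p:br}. For $a=0$ we have $\vp=\phi$ and $\la=\mu$, so the monotonicity is Proposition \ref{p:vk}. By the proof of Theorem \ref{main}(1), each wave of the branch is then the only profile with its momentum. Corollary \ref{stab} applies.
\end{proof}

\end{document}
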